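\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\LL}{\mathscr L}
\newcommand{\FF}{\mathscr F}
\newcommand{\Kb}{\overline K}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\begin{document}

\title{Sharp bounds for Laudal's Lemma in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^3$ be a curve of degree $d$ in characteristic $p>0$ whose generic plane section lies on an integral curve of degree $s$. For reduced $C$, Bonacini gave a bound on $d$ beyond which $C$ lies on a surface of degree $s$. Her bound is optimal unless $s$ is a power of $p$, in which case it equals $2s^2$. We prove that for $s=p^n\ge 7$ the optimal bound is $2s^2-2s$. We also treat non-reduced curves: beyond an explicit bound depending only on $s$, either $C$ lies on a surface of degree $s$, or it contains a line with multiplicity greater than $d-s^2$.
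\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, let $C\subset\PP^3_k$ be a curve of degree $d$ and let $\Gamma$ be its generic plane section. Suppose that $\Gamma$ lies on an integral plane curve $D$ of degree $s$. We ask how large $d$ must be to force $C$ to lie on a surface of degree $s$. For integral curves in characteristic $0$, Laudal's Lemma \cite{Lau}, in the sharp form of Gruson and Peskine \cite{GP}, says that $d>s^2+1$ suffices. In positive characteristic the following is known.

\begin{thm}[Bonacini, {\cite[Theorem 1.2]{Bon}}]\label{T:B}
Let $C$ be reduced and non degenerate, and let $\operatorname{char}k=p>0$. Then $C$ lies on a surface of degree $s$ if $d>s^2+p^{2n}$, where $p^n\le s<p^{n+1}$. If $C$ is connected and $s>1$, one may take $n$ with $p^n<s\le p^{n+1}$ instead.
\end{thm}

Frobenius pull-backs of a null-correlation bundle show that this is sharp for connected curves \cite[Example 5.3]{Bon}, and so for reduced curves whenever $s$ is not a power of $p$. For $s=p^n$ the theorem gives the bound $2s^2$, which is not known to be attained (see Remark \ref{R}). The case $s=2$ is studied in \cite{Bon06}, and the later papers \cite{Bon11,Bon15} deal with integral curves and surfaces. Our main result concerns the remaining values of $s$.

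\begin{thm}\label{T:1}
Let $\operatorname{char}k=p>0$ and $s=p^n\ge3$. Let $C\subset\PP^3$ be a reduced curve of degree $d$ whose generic plane section lies on an integral curve of degree $s$. Then $C$ lies on a surface of degree $s$ in each of the following cases:
\begin{enumerate}
\item $s\ge7$ and $d>2s^2-2s$;
\item $s\le5$ and $d>2s^2-s$.
\end{enumerate}
For every $s=p^n\ge3$ the conclusion fails for some reduced curve of degree $2s^2-2s$.
\end{thm}

Hence, for $s\ge6$ and every $p$, the largest degree of a reduced curve for which the conclusion fails is
\[
s^2+p^{2n}\quad\text{if } p^n<s<p^{n+1},\qquad\qquad 2s^2-2s\quad\text{if } s=p^n.
\]
In particular, for $s\ge 6$ the bound $2s^2-2s+1$, proved in \cite{Bon} for connected curves, holds for all reduced curves. For $(s,p)=(3,3),(4,2),(5,5)$ we do not determine the largest degree; it lies between $2s^2-2s$ and $2s^2-s$.

For non-reduced curves there is no bound at all. When $s=1$, Hartshorne \cite[Theorem 2.1]{Har94} proved that the exceptions of degree at least $3$ are multiple lines. We extend this to every $s$.

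\begin{thm}\label{T:2}
Let $C\subset\PP^3$ be any curve of degree $d$ in characteristic $p>0$ whose generic plane section lies on an integral curve $D$ of degree $s$. Suppose that $d>s^3+s^2$ and, if $D$ is singular, that also $d>(s^2+1)^2/4$. Then either $C$ lies on a surface of degree $s$, or some line occurs in $C$ with multiplicity greater than $d-s^2$.
\end{thm}

The second alternative cannot be omitted for any $s$ (Example \ref{E:2}), and the bound cannot be lowered below $s^3/4$ (Example \ref{E:3}). So its order of growth is optimal for smooth $D$. We do not know whether it is optimal for singular $D$.

A \emph{curve} is a scheme of pure dimension one without embedded points. The generic plane $H$, and with it $\Gamma$ and $D$, are taken over an algebraic closure of the function field of $\check\PP^3$.

Both proofs start from the construction of \cite{GP} and \cite{Bon}, recalled in Section 3. It gives a power $q$ of $p$, a form $g$ of degree $s$ cutting out $D$, and three forms of degree $s+q$ through $\Gamma$. In Theorem \ref{T:1} the essential case is $q=s$. If $d>2s^2-2s$, the three forms move in a linear series of degree less than $2s$ on $D$. Studying this series and its variation with $H$, we show that $g$ is, up to a $q$-th power, the equation of a cone whose vertex does not depend on $H$. Projection from the vertex then gives a contradiction. This is done in Section 4. Theorem \ref{T:2} is proved in Section 5, and Section 6 contains the examples.

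\section{Linear series on plane curves}

In this section the ground field is algebraically closed of characteristic $p$. If $\LL$ is a torsion-free sheaf of rank one on an integral curve $D$, we put $\deg\LL=\chi(\LL)-\chi(\OO_D)$. The first lemma is a case of Noether's theorem, as extended to singular curves in \cite{Har86}.

\begin{lemma}\label{L:N}
Let $D\subset\PP^2$ be integral of degree $s\ge3$ and let $\LL$ be torsion-free of rank one on $D$, with $h^0(\LL)=m\ge2$. Then $\deg\LL\ge s+m-3$. In particular, if three forms of degree $s$ which are linearly independent on $D$ vanish on $Z\subset D$, then $\deg Z\le s^2-s$.
\end{lemma}
\begin{proof}
A nonzero section identifies $\LL^\vee$ with the ideal in $D$ of a scheme $Y$ of degree $\deg\LL$. By duality $m=h^1(\II_{Y|D}(s-3))=1+h^1(\II_{Y|\PP^2}(s-3))$. The Hilbert function of $Y$ increases strictly until it reaches $\deg Y$, so $m-1\le\deg Y-(s-2)$. For the last assertion take $\LL=\II_{Z|D}(s)$.
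\end{proof}

The next proof follows Lazarsfeld's vector bundle method \cite{Laz}.

\begin{lemma}\label{L:conics}
Let $D\subset\PP^2$ be integral of degree $s\ge7$. Let $\LL$ be torsion-free of rank one on $D$ and generated by two global sections, with $h^0(\LL)\ge3$ and $\deg\LL\le2s-1$. Then $\LL$ embeds in $\OO_D(2)$.
\end{lemma}
\begin{proof}
The kernel $\FF$ of $\OO_{\PP^2}^{\oplus2}\to\LL$ is a rank two bundle with $c_1=-s$, $c_2=\deg\LL$, $h^0(\FF)=0$ and $h^1(\FF)>0$. By duality $h^i(\FF(s-3))=h^{2-i}(\FF)$. So $h^2(\FF(s-3))=0$, $h^1(\FF(s-3))>0$ and
\[
\chi(\FF(s-3))=2+\tfrac12s(s-3)-\deg\LL\ge\tfrac12(s-1)(s-6)>0.
\]
Thus the least $m$ with $h^0(\FF(m))\ne0$ is at most $s-3$, and we have
\[
0\to\OO_{\PP^2}\to\FF(m)\to\II_Z(2m-s)\to0,\qquad \deg Z=\deg\LL-m(s-m).
\]
If $m\ge3$, then $\deg Z\le 8-s\le1$, and $h^1(\FF(s-3))\le h^1(\II_Z(m-3))=0$, which is false. So $m\le2$. The ratio of the two generators of $\LL$ is then a ratio of forms of degree $m$, and $\LL$ is isomorphic to the subsheaf of $\OO_D(m)$ which these forms generate.
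\end{proof}

\begin{lemma}\label{L:quadric}
Let $q\ge5$ be a power of $p$ and let $g$ be a form of degree $q$ in $x_0,\dots,x_3$ which is not a $q$-th power. Every quadratic form $Q$ with $Qg\in(x_0^q,\dots,x_3^q)$ is a product of two linear forms.
\end{lemma}
\begin{proof}
Otherwise a general plane $\Pi$ meets $Q=0$ in a smooth conic. Choose coordinates $y_0,y_1,y_2$ on $\Pi$ in which the conic is parametrized by $(a^2,ab,b^2)$, and write $Qg=\sum S_iy_i^q$ on $\Pi$. On the conic $S_0a^{2q}+S_1a^qb^q+S_2b^{2q}=0$, where the $S_i$ have degree $4<q$ in $a,b$. So the $S_i$ vanish on the conic, and $g|_\Pi$ is a $q$-th power. Then $g$ is a $q$-th power on every line, so it is additive, and so it is a $q$-th power.
\end{proof}

\section{Incidence varieties and descent}

In this section $C$ is a curve of degree $d>s^2$ lying on no surface of degree $s$, and $\Gamma$ lies on an integral curve $D$ of degree $s$. By B\'ezout's theorem $D$ is unique. We choose coordinates with $(0:0:0:1)\notin C$.

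Let $\tau_0,\tau_1,\tau_2$ be indeterminates. For $e\ge0$ put
\[
K_e=k(\tau_0^{p^e},\tau_1^{p^e},\tau_2^{p^e}),\qquad h_e=(\tau_0x_0+\tau_1x_1+\tau_2x_2+x_3)^{p^e}\in K_e[x].
\]
Let $\Kb$ be an algebraic closure of $K_0$. The generic plane is $H=V(h_0)\subset\PP^3_{\Kb}$, with coordinates $x_0,x_1,x_2$. The scheme $\operatorname{Proj}K_e[x]/(h_e)$ is the generic fibre over $\check\PP^3$ of the incidence variety $M_e=\{\sum t_ix_i^{p^e}=0\}$ of \cite{Bon}. Setting $x_2=1$ we have
\begin{equation}\label{eq:chart}
k(M_e)=k(x_0,x_1,x_3,\tau_0^{p^e},\tau_1^{p^e}).
\end{equation}
The ring $K_e[x]/(h_e)$ is factorial by Nagata's criterion: $x_2$ is a prime element, and inverting it gives a localized polynomial ring. We write $x^{[q]}=(x_0^q,x_1^q,x_2^q)$, and $\times$ denotes the cross product.

The following proposition is contained in Theorem 3.3 and Steps 1--3 of the proof of Theorem 1.2 in \cite{Bon}; see also \cite[Lemma 1]{Bon11}. We include a proof, since we need it for non-reduced curves.

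\begin{prop}\label{P}
There are $r\ge0$ and a form $g\in K_r[x]$ of degree $s$ with the following properties. Put $q=p^r$, $K=K_r$, $h=h_r$, $t_a=\tau_a^q$ and $\phi_a=\partial g/\partial t_a$ for $a=0,1,2$.
\begin{enumerate}
\item[(i)] $D=H\cap V(g)$.
\item[(ii)] There is $u\in K\otimes H^0(\OO_C(s-q))$ such that on $C$
\[
g=uh,\qquad \phi_a=ux_a^q+\frac{\partial u}{\partial t_a}h.
\]
\item[(iii)] The vector $\gamma=\phi\times x^{[q]}$ vanishes on $\Gamma$ but not on $D$. In particular $d\le s(s+q)$.
\end{enumerate}
\end{prop}
\begin{proof}
Being unique, $D$ is defined over $K_0$. Let $S$ be its closure in $M_0=\PP(E)$, where $E=T_{\PP^3}(-1)$. An equation of $S$ is a section $G$ of $(\operatorname{Sym}^\alpha E)(s)$ for some $\alpha$. The scheme $M_0\times_{\PP^3}C$ has no embedded points and its components dominate $\check\PP^3$, so $G$ vanishes on $C$. Hence $\alpha>0$.

Let $F$ be the absolute Frobenius. Take $q=p^r$ maximal such that $\alpha=q\beta$ and $G$ is a section of the subbundle $(\operatorname{Sym}^\beta F^{r*}E)(s)$. This condition can be tested on $x_2\ne0$, where it says that $G$ is a polynomial in $x_0,x_1,x_3,\tau_0^q,\tau_1^q$. Multiplication by $\sum_{i=0}^3t_ix_i^q$ gives an exact sequence of bundles
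\[
0\to k[t_0,\dots,t_3]_{\beta-1}\otimes\OO(s-q)\to k[t_0,\dots,t_3]_\beta\otimes\OO(s)\to(\operatorname{Sym}^\beta F^{r*}E)(s)\to0 .
\]
So $G$ lifts to a polynomial $g$, and restriction to $C$ gives $u$. Setting $t_3=1$ we get (i) and the first equality in (ii). The second follows by differentiation, and it shows that $\gamma$ vanishes on $\Gamma$.

In the coordinates \eqref{eq:chart} we have $\partial G/\partial t_a=\phi_a-x_a^q\phi_2$ for $a=0,1$, and these are $-\gamma_1$ and $\gamma_0$. If $\gamma$ vanished on $D$, they would be divisible by $G$, and so they would be zero by their degree in $\tau$. This contradicts the maximality of $q$.
\end{proof}

We will need to know that low degree descriptions of $\gamma$ can be chosen over $K$.

\begin{lemma}\label{L:descent}
Let $s\ge2$.
\begin{enumerate}
\item[(i)] If $\gamma_0,\gamma_1,\gamma_2$ span a space of dimension two on $D$, then their linear relation is defined over $K$.
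\item[(ii)] Suppose that $\gamma$ is proportional on $D$ to a triple $A$ of nonzero forms of degree $m$ on $H$, with $2m<s$. Then we can choose $A$ with entries in $K[x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both objects solve linear equations over $K_0$, so they can be chosen over $K_0$. It is enough to descend from $K_e$ to $K_{e+1}$ when $e<r$. The derivations $\delta_a=\partial/\partial(\tau_a^{p^e})$ of $K_e[x]$ kill $g$ and $\gamma$. Since $g$ is irreducible in the factorial ring $K_e[x]/(h_e)$, a form $f\in K_e[x]$ vanishing on $D$ lies in $(g,h_e)$. Therefore
\begin{equation}\label{eq:der}
(\delta_0f,\delta_1f,\delta_2f)\ \text{ is a multiple of }\ x^{[p^e]}\ \text{ on } D.
\end{equation}

(i) Take $f=c\cdot\gamma$, where $c\in K_e^3$ is the relation, normalized to have an entry equal to $1$. The three forms $(\delta_ac)\cdot\gamma$ are linearly dependent on $D$, while the $x_a^{p^e}$ are not. By \eqref{eq:der} the former vanish on $D$. So $\delta_ac$ is a multiple of $c$, hence zero, and $c\in K_{e+1}^3$.

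(ii) Take $f=A_0\gamma_1-A_1\gamma_0$ and put $W_a=A_1\delta_aA_0-A_0\delta_aA_1$. By \eqref{eq:der} we have $W_a=\lambda x_a^{p^e}$ on $D$, with $\lambda\in H^0(\OO_D(2m-p^e))$. We may view $\lambda$ as a form on $H$, and the equality then holds on $H$ because $2m<s$. So $A_0/A_1$ is killed by $\delta_a-(x_a/x_2)^{p^e}\delta_2$ for $a=0,1$. These are the last two coordinate derivations in \eqref{eq:chart}, so $A_0/A_1\in k(M_{e+1})$. The same holds for $A_2/A_1$. Hence $A$ is proportional on $H$ to a triple of coprime forms of $K_{e+1}[x]/(h_{e+1})$. These have finitely many common zeros on $H$, so their degree is at most $m$. We multiply them by a power of $x_0$ to get degree $m$.
\end{proof}

\section{Proof of the main theorem}

The last assertion of Theorem \ref{T:1} is Example \ref{E:1}. For the rest, let $s=p^n\ge3$ and suppose that $C$ is reduced, lies on no surface of degree $s$, and has degree
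\[
d>2s^2-2s\ge s^2+s .
\]
We keep the notation of Proposition \ref{P}. Since $C$ is reduced, $H$ meets it transversally at $d$ smooth points. Let $\widetilde D$ be the normalization of $D$ and let $\nu$ be the degree of the line bundle generated by $\gamma$ on $\widetilde D$.

\begin{step}\label{S:1}
We have $q=s$ and $q\le\nu\le2q^2-d<2q$.
\end{step}
\begin{proof}
If $q<s$, then $d\le s^2+s^2/p\le2s^2-2s$, because $s-s/p\ge2$. If $q>s$, then $u=0$ because $C$ is reduced, so $g$ vanishes on $C$ and $C$ lies on a surface of degree $s$. Hence $q=s$, and $\nu\le 2q^2-d$ because $\gamma$ vanishes on $\Gamma$.

Let $z\in\widetilde D$. Since $x^{[q]}\cdot\gamma=0$, the section $x(z)^{[q]}\cdot\gamma$ of the bundle generated by $\gamma$ vanishes at $z$ to order at least $q$. For some $z$ it is not identically zero, because $D$ spans $H$. So $\nu\ge q$.
\end{proof}

Step \ref{S:1} gives $d\le2s^2-s$, which proves (2). From now on $q\ge7$, and we look for a contradiction.

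The section $u$ is constant on each connected component of $C$. Let $u_1,\dots,u_N\in K$ be its distinct values. Let $C_j$ be the union of the components on which $u=u_j$, and put $d_j=\deg C_j$ and $\Gamma_j=C_j\cap H$.

\begin{step}\label{S:2}
We have $d_j\le q^2-q$ for every $j$. In particular $N\ge3$.
\end{step}
\begin{proof}
The three forms $\phi_a-u_jx_a^q$ vanish on $\Gamma_j$. They do not all vanish on $D$, since $\gamma$ does not, so $d_j\le q^2$. On $\Gamma_i$ we have
\[
\sum c_a^q(\phi_a-u_jx_a^q)=(u_i-u_j)\Big(\sum c_ax_a\Big)^q .
\]
So if the three forms were dependent on $D$, then $\Gamma\setminus\Gamma_j$ would be collinear and $d\le q^2+q$. Thus they are independent, and Lemma \ref{L:N} applies.
\end{proof}

\begin{step}\label{S:3}
There is no $c\in K$ such that $g-ch$ is the equation of a cone with vertex a point $v\in\PP^3(k)$.
\end{step}
\begin{proof}
Suppose that there is one, and replace $g$ by $g-ch$ and $u_j$ by $u_j-c$. By Step \ref{S:2} we may assume $u_1u_2\ne0$. If $u_j\ne0$, then $v\notin C_j$, since $g(v)=0$ and $h(v)\ne0$.

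Let $j\ne1$ with $u_j\ne0$. The projections of $C_1$ and $C_j$ from $v$ are plane curves, so they meet. This gives points $P_j\in C_j(k)$ and $P_j'\in C_1(k)$, represented by vectors whose difference is a multiple of $v$. Then $g(P_j)=g(P'_j)$, that is, $u_jh(P_j)=u_1h(P_j')$. Hence
\[
\frac g{u_1}=\begin{cases}h&\text{on }C_1,\\ \dfrac{h(P_j')}{h(P_j)}\,h&\text{on }C_j,\text{ if } j\ne1\text{ and }u_j\ne0,\\ 0&\text{on }C_j,\text{ if }u_j=0.\end{cases}
\]
The $h(P_j)$ are polynomials of degree one in $t$. Since the $C_j$ are disjoint, $\eta=h(P_2)$ is proportional neither to $h(P_2')$ nor to $h(P_j)$ for $j\ne2$. Choose affine coordinates $\eta,t',t''$ on the $t$-space and expand $g/u_1$ in $k(t',t'')((\eta))[x]$. The coefficient of $\eta^{-1}$ vanishes on $C\setminus C_2$, and on $C_2$ it is a nonzero scalar multiple of $h|_{\eta=0}$. Specializing $t',t''$, we find independent linear forms $\ell_1,\ell_2,\ell_3$ vanishing at $P_2$ and forms $f_1,f_2,f_3\in k[x]$ of degree $q$ such that
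\[
f_i=\ell_i^q\ \text{ on }C_2,\qquad f_i=0\ \text{ on }C\setminus C_2 .
\]
Note that $P_2\notin H$. So some $f_i$ does not vanish on $\Gamma_2$, and $d-d_2\le q^2$. If $\Gamma_2$ is collinear, then $d\le q^2+q$. If it is not, then the $f_i$ are independent on $\Gamma_2$, hence on $D$, and $d-d_2\le q^2-q$ by Lemma \ref{L:N}. With Step \ref{S:2} this gives $d\le2q^2-2q$. Both cases are impossible.
\end{proof}

The remaining steps produce such a cone.

\begin{step}\label{S:4}
The forms $\gamma_0,\gamma_1,\gamma_2$ are linearly independent on $D$.
\end{step}
\begin{proof}
Suppose not. Since $\nu>0$, they span a space of dimension two. By Lemma \ref{L:descent} their relation is $\sum P_a^q\gamma_a=0$, where $P=(P_0:P_1:P_2)$ is a point of $H$ rational over $K_0$. We may assume $P_2=1$, and we work on $x_2=1$. Put $\sigma_a=\phi_a-x_a^q\phi_2$ for $a=0,1$. Then $\gamma=(\sigma_1,-\sigma_0,x_1^q\sigma_0-x_0^q\sigma_1)$, and the relation says that
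\[
\rho:=\frac{\sigma_0}{\sigma_1}=\left(\frac{x_0-P_0}{x_1-P_1}\right)^q\quad\text{on }D.
\]
So $\nu=\deg\rho=q(q-\operatorname{mult}_PD)$. By Step \ref{S:1}, $\operatorname{mult}_PD=q-1$ and $\nu=q$. Let $\iota$ be the intersection multiplicity at $P$ of $D$ with a general combination of $\sigma_0,\sigma_1$. Counting the common zeros of the $\gamma_a$ on $\widetilde D$, we get
\begin{equation}\label{eq:iota}
\deg(\Gamma\setminus\{P\})\le2q^2-q-\iota .
\end{equation}

Let $\mm$ be the maximal ideal of $\OO_{H,P}$. Let $(\OO,\nn)$ be the local ring of $\operatorname{Proj}K[x]/(h)$ at the image of $P$. It is a two-dimensional localization of $k[x_0,x_1,x_3,t_0,t_1]$, and $\sigma_a=\partial_ag$, where $\partial_0,\partial_1$ are the last two coordinate derivations. Let $\Lambda\subset\mm/\mm^2$ be the $\Kb$-span of the image of $\nn$.

We claim that $g$ has multiplicity $q-1$ at $P$ also in $\PP^3$. Since $P$ is rational over $K_0$, the form $g$ lies in the $(q-1)$-th power of the maximal ideal of $\OO_{H_{K_0},P}$. This ring is a localization of $k[x_0,x_1,x_3,\tau_0,\tau_1]$. Its Hasse derivatives in $x_0,x_1,x_3$ of order less than $q$ are linear over $K=K_0^q$, so they agree on $g$ with those of $K[x_0,x_1,x_3]$. Hence all Hasse derivatives of $g$ of order at most $q-2$ vanish at $P$, as claimed. In particular they lie in $\nn$.

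Let $f$ be the tangent cone of $D$ at $P$. The Hasse derivatives of $f$ of order $q-2$ are the linear parts of $\Kb$-linear combinations of those of $g$, so they lie in $\Lambda$. As $\deg f=q-1$ is prime to $p$, they are not all zero, so $\Lambda\ne0$. If $\Lambda$ is spanned by one linear form $\ell$, write $f$ in coordinates $\ell,\ell'$. Then the coefficient of $(\ell')^{q-1}$ is zero, that is, $\ell$ divides $f$. There are now three cases.

(a) \emph{$\dim\Lambda=2$.} This holds if $P\in\Gamma$, since $\nn$ then contains the local equations of $C$. Here $\OO$ and $\OO_{H,P}$ have a common regular system of parameters. So $g\in\nn^{q-1}$ and $\sigma_a\in\nn^{q-2}$. Then $\iota\ge(q-1)(q-2)\ge q+1$, and \eqref{eq:iota} gives $d\le2q^2-2q$.

(b) \emph{$\dim\Lambda=1$ and $\sigma_0,\sigma_1\in\nn$.} The linear parts of the $\sigma_a$ are multiples of $\ell$, which divides $f$, so $\iota\ge q$. Since $P\notin\Gamma$, again $d\le2q^2-2q$.

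(c) \emph{One of the $\sigma_a$, say $\sigma_1$, is a unit.} Then $g\notin\nn^2$ and $\rho\in\OO$. The derivation $\xi=\partial_0-\rho\,\partial_1$ kills $g$, so it maps $\nn^2+(g)$ into $\nn$. Let $\theta=\partial/\partial x_i$ with $i\in\{0,1,3\}$. By the claim, $g$ and $\theta g$ both map into $\mm^2$. As $\Lambda\ne0$, they cannot generate $\nn$, so $\theta g\in\nn^2+(g)$. Therefore
\[
\sigma_1\,\theta\rho=\theta\sigma_0-\rho\,\theta\sigma_1=\xi(\theta g)\in\nn .
\]
Thus the differential of $\rho$ vanishes at $P$, and $\rho-\rho(P)\in\mm^2$. This function then has at least $2(q-1)$ zeros on $\widetilde D$, whereas $\deg\rho=q$.

Each case gives a contradiction.
\end{proof}

Let $\Ks$ be the separable closure of $K$ in $\Kb$. For a vector $w$, we write $\partial_w$ for the derivative in $x$ in the direction $w$.

\begin{step}\label{S:5}
We have
\begin{equation}\label{eq:normal}
g=\lambda^q+\ell_1y^{q-1}+\ell_2z^{q-1},
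\end{equation}
where $\lambda$ is a linear form and $y,z,\ell_1,\ell_2$ are linear forms over $\Ks$. Moreover:
\begin{enumerate}
\item[(i)] $\gamma$ is proportional on $D$ to a triple $A$ of quadrics of $K[x]$, which is a basis of the net $\langle yz,z\ell_1,y\ell_2\rangle$ and is independent on $H$;
\item[(ii)] $\lambda,y,z$ are independent on $H$, and so are $\ell_1,y,z$;
\item[(iii)] $\ell_2\in\langle\ell_1,y,z\rangle$.
\end{enumerate}
\end{step}
\begin{proof}
Let $\LL\subset\OO_D(2q)$ be the subsheaf generated by the $\gamma_a$. It has degree at most $2q^2-d\le 2q-1$. Since $x^{[q]}\cdot\gamma=0$, it is locally generated by two of the $\gamma_a$, so two general combinations of them generate it. By Step \ref{S:4} and Lemmas \ref{L:conics} and \ref{L:descent}, $\gamma$ is proportional on $D$ to a triple $A$ of quadrics of $K[x]$, independent on $H$. As $A\cdot x^{[q]}$ vanishes on $D$, there are quadrics $Q,Q'\in K[x]$ with
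\begin{equation}\label{eq:Q}
A\cdot x^{[q]}=Qg+Q'h .
\end{equation}
The regular sequence $x_0^q,x_1^q,x_2^q,h$ has no nonzero syzygy with quadratic coefficients, so $Q|_H\ne0$. By Lemma \ref{L:quadric}, $Q=yz$ with $y,z$ linear.

Suppose that $Q|_H$ is a square. After a change of coordinates on $H$ it is $x_2^2$, and \eqref{eq:Q} shows that $x_2^2$ divides both $A_0$ and $A_1$. This contradicts their independence. So $y,z$ are independent on $H$, and they can be taken over $\Ks$. Now
\[
(x_0^q,\dots,x_3^q):yz=(x_0^q,\dots,x_3^q,y^{q-1},z^{q-1}),
\]
which gives \eqref{eq:normal}. Comparing $Qg=yz\lambda^q+z\ell_1y^q+y\ell_2z^q$ with \eqref{eq:Q}, we see that $A$ is obtained from $(yz,z\ell_1,y\ell_2)$ by the matrix of coefficients of $\lambda^q,y^q,z^q$ on $H$. This proves (i) and the first half of (ii).

Since $\deg\LL<2q$, the net has a base point $P$ on $D$. The point $y=z=0$ of $H$ is not on $D$, because $\lambda$ does not vanish there. By symmetry we may assume $y(P)=\ell_1(P)=0$ and $z(P)\ne0$. As $y,\ell_1$ are independent on $H$ by (i), the second half of (ii) follows.

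Let $L$ be the line $y=\ell_1=0$ of $\PP^3$. It is defined over $\Ks$ and meets $H$ at $P$. The binary form $h|_L$ is irreducible over $\Ks$. Indeed, otherwise the $(q/p)$-th powers of suitable coordinates of $P$ would lie in $\Ks$, and $h(P)=0$ would be a linear relation among $t_0,t_1,t_2,1$ over $(\Ks)^p$. Since $g(P)=0$, it follows that $g|_L$ is a multiple of $h|_L$. So $\ell_2z^{q-1}$ is a $q$-th power on $L$. Hence $\ell_2$ is a multiple of $z$ on $L$, which is (iii).
\end{proof}

Let $v\in(\Ks)^4$ represent the point $\ell_1=y=z=0$. Then $\partial_v$ kills $g$, $h$ and the $A_a$.

\begin{step}\label{S:6}
We have $\partial_v\gamma=0$.
\end{step}
\begin{proof}
Put $v_a=\partial v/\partial t_a$. Differentiating $\partial_vg=0$ gives $\partial_v\phi_a=-\partial_{v_a}g$. So it suffices to prove that each $v_a$ is a multiple of $v$.

Since $\gamma\cdot\phi=0$, we have $A\cdot\phi\in(g,h)$. Applying $\partial_v$, we get $\sum A_a\partial_{v_a}g\in(g,h)$. Put $w=\sum A_av_a$, a vector of quadrics. By \eqref{eq:normal}, on $H$ we have
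\[
y^{q-2}\big(y\,\ell_1(w)-\ell_1\,y(w)\big)+z^{q-2}\big(z\,\ell_2(w)-\ell_2\,z(w)\big)=\ell''g
\]
for some linear form $\ell''$. Reducing modulo $(y^{q-2},z^{q-2})$ and using that $\lambda,y,z$ are coordinates on $H$, we find $\ell''=0$. The two brackets are cubics and $q-2>3$, so both vanish.

The pairs $y,\ell_1$ and $z,\ell_2$ are independent on $H$. So there are linear forms $\ell,\ell'$ on $H$ with
\[
y(w)=\ell y,\quad \ell_1(w)=\ell\ell_1,\quad z(w)=\ell'z,\quad \ell_2(w)=\ell'\ell_2 .
\]
As $\ell_2\in\langle\ell_1,y,z\rangle$ is not a multiple of $z$, we get $\ell=\ell'$. The quadrics $y(w),z(w),\ell_1(w)$ belong to the net. If $\ell\ne0$ they would span it, but $yz,z\ell_1,y\ell_2$ have no common factor on $H$. So $y(w)=z(w)=\ell_1(w)=0$ on $H$. Since the $A_a$ are independent on $H$, the forms $y,z,\ell_1$ vanish at each $v_a$.
\end{proof}

\begin{step}\label{S:7}
The point $v$ is rational over $k$.
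\end{step}
\begin{proof}
Let $\Delta=D\cap V(\gamma)$. It contains $\Gamma$, is defined over $K_0$ and has degree at most $2q^2$. The points in which $H$ meets an irreducible component of $C$ are conjugate over $K_0$, so $\Delta$ is reduced at all of them or at none. Let $C'$ be the union of the components of the first kind. Then $\deg C'+2(d-\deg C')\le2q^2$, so $\deg C'\ge2d-2q^2>q$. As $C'\cap H\subset D$, the curve $C'$ is not planar.

At a point of $C'\cap H$, two of the forms $g,\gamma_0,\gamma_1,\gamma_2$ have independent differentials. These differentials vanish on the tangent line of $C'$, by Proposition \ref{P}(ii) and because $dh=0$. They also vanish on $v$, by Step \ref{S:6}. So all the tangent lines of $C'$ at the points of $H$ pass through $v$.

Two general points of $C'$ lie on a general plane. Hence any two tangent lines of $C'$ meet. They are not coplanar, so they all pass through one point of $\PP^3(k)$, and this point is $v$.
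\end{proof}

Take $c=g(v)/h(v)\in K$. By \eqref{eq:normal} and Step \ref{S:7}, $g-ch$ is the equation of a cone with vertex $v\in\PP^3(k)$. This contradicts Step \ref{S:3}, and the proof of Theorem \ref{T:1} is complete. \qed

\section{Non-reduced curves}

\begin{proof}[Proof of Theorem \ref{T:2}]
Suppose that $C$ lies on no surface of degree $s$, and keep the notation of Proposition \ref{P}. Since $s^3+s^2<d\le s(s+q)$, we have $q>s^2$. So $u$ has negative degree and vanishes on $C_{\mathrm{red}}$. Hence $\phi$ vanishes at every point of the support of $\Gamma$.

On the normalization $\widetilde D$, the triple $\phi$ has a base divisor $B$ and defines a morphism $\psi\colon\widetilde D\to\PP^2$ with $\deg\psi^*\OO(1)=m=s^2-\deg B$. Every point over $\Gamma$ lies in the support of $B$.

Suppose first that $m>0$. For $z\in\widetilde D$, let $e_z\le m$ be the ramification index of $\psi$ at $z$, that is, the order at $z$ of $\psi\times\psi(z)$. The vector $\psi\times x(z)^{[q]}$ has order $0$ or $e_z$ at $z$, while $x^{[q]}-x(z)^{[q]}$ has order at least $q>m$. So $\gamma$ has order at most $\operatorname{mult}_zB+e_z$ at $z$. Since $\Gamma$ lies in the intersection of $D$ with a general combination of the $\gamma_a$, we get
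\begin{equation}\label{eq:nonred}
d\le s^2-m+\sum_{z\in\operatorname{Supp}B}e_z\le(s^2-m)(m+1)\le\frac{(s^2+1)^2}4 .
\end{equation}
This is a contradiction if $D$ is singular, and also if $s\le2$.

So let $D$ be smooth and $s\ge3$. Write $\psi=\psi_1^b$, where $b$ is a power of $p$ and $\psi_1$ is separable. By Lemma \ref{L:N}, $m/b\ge s-1$. The Hurwitz formula for a general projection of $\psi_1$ to $\PP^1$ gives $\sum_z(e_z/b-1)\le2m/b+s(s-3)$. The first inequality in \eqref{eq:nonred} now yields
\[
d\le s^2+m+b(2s^2-3s-m)\le s^2+\frac{m(2s^2-2s-1-m)}{s-1}\le s^3 ,
\]
again a contradiction.

Therefore $m=0$. In suitable coordinates on $H$ we have $\phi=(0,0,f)$ on $D$, so $\gamma=f\cdot(-x_1^q,x_0^q,0)$. Away from $P=(0:0:1)$, the scheme $\Gamma$ lies in $D\cap V(f)$, which has degree $s^2$. As $d>s^2$, the point $P$ belongs to $\Gamma$, so $f(P)=0$. Thus the part of $\Gamma$ away from $P$ has degree less than $s^2$, and $\Gamma$ has length greater than $d-s^2>s^2$ at $P$. But the length of $\Gamma$ at any point of an irreducible component of $C$ is the multiplicity of that component. So the component through $P$ meets $H$ only at $P$, and it is the required line.
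\end{proof}

\section{Examples}

The first example shows that Theorem \ref{T:1}(1) is sharp.

\begin{ex}\label{E:1}
Let $s=q=p^n\ge3$ and $\lambda\in k\setminus\{0,1\}$. Put
\begin{gather*}
U=x_2^{q-1}+x_3^{q-1},\qquad V=x_2^{q-1}+\lambda x_3^{q-1},\\
I_1=(U,\;x_0^q+x_1V),\qquad I_2=(V,\;x_1^q+x_0U).
\end{gather*}
Each $I_j$ is a complete intersection, defining a reduced union $C_j$ of $q-1$ integral plane curves of degree $q$. Since $I_1+I_2=(x_0^q,x_1^q,x_2^{q-1},x_3^{q-1})$, the curves $C_1,C_2$ are disjoint and $I_1\cap I_2=I_1I_2$. So $C=C_1\cup C_2$ is reduced of degree $2q^2-2q$, and it lies on no surface of degree less than $2q-2$, in particular on none of degree $q$.

For each plane $\ell=0$ we can write uniquely $\ell^q=g+g'$, with $g\in I_1$ and $g'\in I_2$. Then $g$ vanishes on the corresponding section of $C$. We show that the curve $g=\ell=0$ is smooth for one plane, and hence for the generic one.

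Take $\ell=ax_0-x_1+bx_2$ with $a,b\in k$ general. We have $x_2^{q-1}=\alpha U+(1-\alpha)V$ with $\alpha=\lambda/(\lambda-1)\ne0$. On this plane
\[
g=a^qx_0^q+x_0E+x_2E',\qquad E=a^{q+1}V+U,\quad E'=a^qbV+\alpha b^qU .
\]
Let $E_i$ and $E_i'$ be the coefficients of $x_i^{q-1}$ in $E$ and $E'$. At a singular point $\partial g/\partial x_0=E$ vanishes, and this forces $x_2x_3\ne0$. Then $\partial g/\partial x_3=0$ gives $x_0=\mu x_2$, with $\mu=-E_3'/E_3$. At such a point $g=(a^q\mu^q+\mu E_2+E_2')x_2^q$. The bracket is a polynomial of degree $q^2$ in $b$, so it is nonzero. Hence there is no singular point.
\end{ex}

\begin{remark}\label{R}
The list at the end of \cite[Example 5.3]{Bon} includes nonsingular curves of degree $2s^2$ for $s=p^n$. They are zero loci of sections of $(F^{n*}\mathscr E_0)(p^n)$, with $\mathscr E_0$ a null-correlation bundle. As computed there, this bundle has $h^0=5=h^0(\mathscr E_0(1))$. So all its sections are Frobenius pull-backs, and their zero loci are in fact non-reduced. The examples with $s>p^n$ are not affected.
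\end{remark}

The last two examples concern Theorem \ref{T:2}. In both, $d>s^2$ and $D$ is defined by a form $g\in k[\tau][x_0,x_1,x_2]$ whose coefficients are coprime and whose degree in $\tau$ is $q>s$. Then $C$ lies on no surface $f=0$ of degree $s$. Otherwise $f(x_0,x_1,x_2,-\sum\tau_ax_a)$, which has degree at most $s$ in $\tau$, would be a nonzero multiple of $g$. As before we write $t_a=\tau_a^q$.

\begin{ex}\label{E:2}
Let $A,B\in k[x_0,x_1,x_2]$ define smooth curves of degree $s$ meeting transversally at $(0:0:1)$, and let $q>s^2$ be a power of $p$. Let $C$ be the one-dimensional primary component of $V(x_0^q,\,x_1^q,\,Ax_3^q-Bx_2^q)$. It is a line of multiplicity $q$. On $\Gamma$ we have $t_2x_2^q+x_3^q=0$, so $\Gamma$ lies on the smooth curve $t_2A+B=0$. Thus the second alternative of Theorem \ref{T:2} is needed for every $s$, in arbitrarily large degree.
\end{ex}

\begin{ex}\label{E:3}
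Let $b>1$ be a power of $p$, let $s=2b$, and let $Q$ be a large power of $p$. Put $q=bQ$. Let $A,B\in\mathbb F_Q[x_0,x_1,x_2]$ be products of $b$ and $2b$ linear forms over $\mathbb F_Q$. We choose them so that the $3b$ lines and $x_0=0$ are distinct and no three are concurrent. In $\PP^3$ the equations $A=B=0$ define $2b^2$ lines. Let $C$ be the union of the primary components along these lines of the ideal given on $x_0=1$ by
\[
\big(Ax_3^q-B,\ A(x_1-x_1^Q)^b,\ A(x_2-x_2^Q)^b\big).
\]
At the generic point of each line, both $A,B$ and $x_1-x_1^Q,x_2-x_2^Q$ are regular systems of parameters. Modulo the first generator we get a discrete valuation ring with uniformizer $A$, in which the ideal is $(A^{b+1})$. So each line has multiplicity $b+1$, and
\[
d=2b^2(b+1)=\frac{s^3}4+\frac{s^2}2 .
\]
The form $g=A\sum_{a=0}^2 t_ax_a^b+B$ equals $A\cdot(\sum_{a=0}^2 t_ax_a^q+x_3^q)$ on $C$, so it vanishes on $\Gamma$.

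The curve $D=V(g)\subset H$ is smooth. Indeed, its only $k$-points are those of $A=B=0$, and $dg=(\sum t_ax_a^b)\,dA+dB$ is nonzero at every point of $D$ on $AB=0$. Any other singular point would be a zero of $d\log(B/A)$. This logarithmic form has nonzero residue along each line, so it has no zeros on $AB=0$. Its zeros are therefore finitely many $k$-points, and none of them lies on $D$.

So $C$ lies on no surface of degree $s$, and all its multiplicities are less than $d-s^2$. Thus in every characteristic the bound of Theorem \ref{T:2} must exceed $s^3/4$ for infinitely many $s$.
\end{ex}

\end{document}
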